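\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Spectral gap for the growth-fragmentation equation\\ via a shooting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of the spectral gap theorem of Ca\~nizo, Gabriel and Yolda\c{s} for the growth-fragmentation equation. The dual Perron eigenfunction is found by solving a Volterra equation from the origin and adjusting one parameter. A single minorisation, based on the time needed to return to a given size, covers both equal mitosis and uniform fragmentation. No spectral theory, compactness in function spaces or ergodic theorem is invoked. The proof also shows that the original statement needs a correction: it can fail for equal mitosis when the division rate has a gap in its support. We give a counterexample, and we prove the statement for exactly those coefficients for which it is true.
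\end{abstract}

\tableofcontents

\section{Introduction and main result}
\label{sec:intro}

The growth-fragmentation equation
\begin{equation}\label{eq:gf}
\partial_t n(t,x)+\partial_x\big(g(x)n(t,x)\big)+B(x)n(t,x)=\int_x^{+\infty}\kappa(y,x)n(t,y)\dd y,\qquad t,x>0,
\end{equation}
with initial datum $n_0$ and no influx at $x=0$, is a basic model for dividing cells and breaking polymers. An individual of size $x$ grows at speed $g(x)$ and splits at rate $B(x)$, and the kernel $\kappa$ describes its fragments. One expects the population to grow like $e^{\lambda t}$ while its size distribution approaches a fixed profile.

Such behaviour was established for bounded sizes in \cite{DHT}, and on the half-line in \cite{MMP} (without a rate) and \cite{PR} (with one). Exponential convergence has since been obtained by entropy inequalities \cite{BCG}, by spectral and quasi-compactness methods \cite{BG,FGM,MS,MB}, and by probabilistic methods \cite{BW,BCGM,VW}. Our subject is the theorem of Ca\~nizo, Gabriel and Yolda\c{s} \cite[Theorem 1.3]{CGY}, which allows general growth rates and division rates of arbitrary growth at infinity. Their proof applies the Krein--Rutman theorem to a truncated dual problem and removes the truncation by compactness, with the help of estimates from \cite{BCG}. It then performs an $h$-transform and checks the hypotheses of Harris's theorem through three drift computations and two minorisations. Villemonais and Watson \cite{VW} gave another proof, under an irreducibility assumption but with weaker conditions on regularity and on the behaviour at infinity. It constructs an auxiliary killed Markov process and applies the theory of quasi-stationary distributions. The proof given here uses calculus and geometric series.

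\medskip

We work with measures on $(0,+\infty)$ and the norms $\|\mu\|_V=\int V\dd|\mu|$. The solution $n_t=n(t,\cdot)$ is the usual semigroup solution, given by Duhamel's formula along the characteristics as in \cite[Section 5]{CGY}. It is constructed in Section~\ref{sec:lyapunov}; see Remark~\ref{rem:weak} for the weak formulation and uniqueness. Write \eqref{eq:gf} as $\partial_tn=\cL n$. The dual operator is
\[
\cL^*f=gf'-Bf+\cJ f,\qquad \cJ f(x)=\int_0^x\kappa(x,y)f(y)\dd y,
\]
and the Perron eigenvalue problem asks for $\lambda>0$ and nonzero functions $N,\phi\geq0$ with
\begin{equation}\label{eq:perron}
\cL N=\lambda N,\qquad (gN)(0)=0,\qquad \cL^*\phi=\lambda\phi .
\end{equation}
Our assumptions are as follows.

\begin{hyp}\label{hyp:p}
The kernel is given by $\cJ f(x)=B(x)\int f(zx)\,p(\mathrm{d}z)$, where either $p=2\delta_{1/2}$ (equal mitosis) or $p(\mathrm{d}z)=2\dd z$ on $(0,1]$ (uniform fragment distribution).
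\end{hyp}

The moments $p_j=\int z^jp(\mathrm{d}z)$ are then finite for $j>-1$, with $p_0=2$, $p_1=1$ and $p_j<1$ for $j>1$.

\begin{hyp}\label{hyp:gB}
The rate $g$ is positive and locally Lipschitz on $(0,+\infty)$. It is $O(x)$ at infinity and $O(x^{-\xi})$ at zero, for some $\xi\geq0$. The rate $B$ is nonnegative and continuous on $[0,+\infty)$. With $\beta(x):=xB(x)/g(x)$,
\[
\int_0^1\frac Bg<+\infty,\qquad \lim_{x\to0}\beta(x)=0,\qquad\lim_{x\to+\infty}\beta(x)=+\infty .
\]
\end{hyp}

\begin{hyp}\label{hyp:mitosis}
In the case of equal mitosis, $\int_0^1 1/g<+\infty$ and $g(2x)\neq2g(x)$ for all $x>0$.
\end{hyp}

The first two hypotheses are Hypotheses 1.1--1.3 of \cite{CGY}. The third is implied by Hypothesis 1.4 there, which asks for $\int_0^11/g<+\infty$, for $\omega g(x)<g(\omega x)$ whenever $0<\omega<1$, and for a condition at infinity that we do not need. We call the weight $V(x)=x^k+x^K$ \emph{admissible} in the following cases, which include all the weights of \cite[Theorem 1.3]{CGY}:
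\begin{enumerate}
\item[(a)] $\int_0^11/g<+\infty$, \ $k=0$ and $K>1+\xi$;
\item[(b)] $\int_0^11/g=+\infty$, \ $-1<k<0$ and $K>1$;
\item[(c)] $g(x)=x$ and $-1<k<1<K$.
\end{enumerate}
We say that the \emph{spectral gap property} holds if \eqref{eq:perron} has a solution with $\int N=\int\phi N=1$ and $\|N\|_V<+\infty$, and there are $C,\rho>0$ such that
\begin{equation}\label{eq:gap}
\Big\|e^{-\lambda t}n_t-\Big(\int\phi\, n_0\Big)N\Big\|_V\leq Ce^{-\rho t}\Big\|n_0-\Big(\int\phi\, n_0\Big)N\Big\|_V
\end{equation}
for all $t\geq0$ and all finite measures $n_0\geq0$ with $\|n_0\|_V<+\infty$. This is the conclusion of \cite[Theorem 1.3]{CGY}.

Finally, a \emph{gap} of $B$ is an interval $[x,2x]$ on which $B$ vanishes, while $B$ is not identically zero on $(0,x)$. Positive rates have no gap, and neither do rates that vanish up to a threshold and are positive beyond it.

\begin{thm}\label{thm:main}
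Assume Hypotheses \ref{hyp:p}--\ref{hyp:mitosis} and let $V$ be admissible.
\begin{enumerate}
\item[(i)] The spectral gap property holds for the uniform fragment distribution. It holds for equal mitosis if $B$ has no gap.
\item[(ii)] For equal mitosis with arbitrary $B$, let $\lambda$ be the eigenvalue of Theorem~\ref{thm:dual} and let $(0,x_*)$ be the interval on which its dual eigenfunction is positive. The spectral gap property holds if $x_*=+\infty$. If $x_*<+\infty$, it holds if and only if there are $C,\sigma>0$ such that
\begin{equation}\label{eq:NR}
\|n_t\|_V\leq Ce^{(\lambda-\sigma)t}\|n_0\|_V\qquad\text{for all $t\geq0$ and all $n_0\geq 0$ carried by $[x_*,+\infty)$.}
\end{equation}
\end{enumerate}
\end{thm}

Condition \eqref{eq:NR} does not appear in \cite{CGY}, but it cannot be omitted.

\begin{prop}\label{prop:counter}
For equal mitosis and $g\equiv1$, there is a bounded rate $B$ which satisfies all the hypotheses of \cite[Theorem 1.3]{CGY} and for which the spectral gap property fails, for every admissible weight.
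\end{prop}

Thus Theorem~\ref{thm:main} proves the statement of \cite{CGY} in every case in which it is true. The obstruction is a resonance. Under mitosis, the descendants of a cell that has entered a gap never return below it. The small cells then feed a separate population of large cells, and the two populations may have the same Malthus parameter. The step of \cite{CGY} that fails is the strict positivity of $\phi$ in Theorem 2.1 there, on which the $h$-transform rests. The assumptions of \cite{DG,VW} exclude gaps.

\medskip

The simplification comes from using twice the fact that sizes never jump upwards. First, the equation $\cL^*\phi=q\phi$ can be solved from the origin for every $q\geq0$, and $\lambda$ is the threshold above which the solution has no zero. One maximum principle, applied to two explicit functions, shows that the threshold is positive and finite and bounds $\phi$. Second, a growing individual passes through every size on its way, so the minorisation reduces to an inequality at a single size.

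Several ingredients have earlier sources. Solving the eigenproblem by a series, with the eigenvalue as a parameter, goes back to Michel \cite{Mic}. The functions $\phi_q$ below are analogues of the scale functions of processes with one-sided jumps, whose zeros determine decay rates \cite{Ber,NY}. Power-like barriers for the dual equation are used in \cite{DG,BCG,CGY}, and the monotonicity of $w_\lambda$ below is in \cite[Lemma 1]{DG}. Return times were brought into this subject in \cite{BW}, and Lemma~\ref{lem:minor} is a path-crossing inequality in the spirit of \cite{CG}. The passage from the generator to the semigroup in Lemma~\ref{lem:lyap} follows \cite{BCGM,CG}. Lemma~\ref{lem:semigroup} is a perturbation argument of Miyadera--Voigt type (compare \cite{MB}). Lemma~\ref{lem:harris} is the argument of Hairer and Mattingly \cite{HM}, in a form close to \cite{CM}. Everything we use is proved below.

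\medskip

Section~\ref{sec:dual} constructs $(\lambda,\phi)$ and Section~\ref{sec:harris} contains the contraction lemma. Its two assumptions are checked in Sections~\ref{sec:lyapunov} and~\ref{sec:minor}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Proposition~\ref{prop:counter}.

\section{Existence of the dual eigenfunction}
\label{sec:dual}

\begin{thm}\label{thm:dual}
Under Hypotheses \ref{hyp:p} and \ref{hyp:gB} there are $\lambda>0$, $x_*\in(0,+\infty]$ and a $C^1$ solution of $\cL^*\phi=\lambda\phi$ which is positive on $(0,x_*)$ and zero on $[x_*,+\infty)$. Moreover:
\begin{enumerate}
\item[(i)] $\phi$ has a finite limit at $0$, which is positive if $\int_0^11/g<+\infty$, and $\phi=O(x^m)$ at infinity for every $m>1$;
\item[(ii)] $B$ is positive at points of $(0,x_*)$ arbitrarily close to $x_*$;
\item[(iii)] $x_*=+\infty$, unless the kernel is equal mitosis and $B$ has a gap.
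\end{enumerate}
\end{thm}

The proof needs one computation and a maximum principle.

\begin{lem}\label{lem:power}
Let $V=x^k+x^K$ with $-1<k<1<K$, and let $\theta\geq1$ satisfy $\theta p_K<1$. Then
\begin{equation}\label{eq:power}
gV'-BV+\theta\cJ V=\frac{g}{x}\Big[\big(k+(\theta p_k-1)\beta\big)x^k+\big(K-(1-\theta p_K)\beta\big)x^K\Big].
\end{equation}
This is negative for large $x$. If $k<0$, it is also negative for small $x$.
\end{lem}

\begin{proof}
The formula follows from $\cJ x^j=p_jBx^j$. The signs follow from the two limits of $\beta$.
\end{proof}

\begin{lem}\label{lem:max}
Let $u,h\in C^1(0,+\infty)$ be $O(x^{-1/2})$ at zero, with $h>0$ on $(0,b)$, where $b\leq+\infty$. If $u/h$ attains a positive maximum over $(0,b)$ at a point $x$, then
\[
\frac{\cL^*u(x)}{u(x)}\leq\frac{\cL^*h(x)}{h(x)} .
\]
\end{lem}

\begin{proof}
Let $r$ be the maximum and $v=u-rh$. Then $v\leq0$ on $(0,b)$ and $v(x)=v'(x)=0$, so $\cL^*v(x)=\cJ v(x)\leq0$. Divide by $u(x)=rh(x)$.
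\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
For $q\geq0$ set
\[
H(x)=\int_1^x\frac1g,\qquad \Lambda(x)=\int_0^x\frac Bg,\qquad E_q=e^{qH+\Lambda},
\]
and consider the Volterra equation
\begin{equation}\label{eq:volterra}
w_q(x)=1-\int_0^x\frac{B(y)}{g(y)}\int\frac{E_q(zy)}{E_q(y)}\,w_q(zy)\,p(\mathrm{d}z)\dd y .
\end{equation}
Since $E_q$ is nondecreasing, the $j$-th term of the Neumann series is bounded by $(2\Lambda(x))^j/j!$. Hence \eqref{eq:volterra} has a unique continuous solution, and it is jointly continuous in $(q,x)\in[0,+\infty)^2$. The function $\phi_q:=E_qw_q$ is $C^1$ on $(0,+\infty)$, is bounded near $0$, and solves $\cL^*\phi_q=q\phi_q$. Define
\[
\cZ=\{q\geq0:\ w_q\text{ has a zero}\},\qquad\lambda=\sup\cZ,\qquad\phi=\phi_\lambda .
\]
To justify this definition, fix $m>1$ and let $W=x^{-1/2}+x^m$. By Lemma~\ref{lem:power} with $\theta=1$, we have $\cL^*W<0$ outside a compact interval $I\subset(0,+\infty)$.

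\smallskip
\emph{Step 1: $\cZ$ contains all small $q$.} Let $\psi=x-\varepsilon W$ with $0<\varepsilon<1/2$. As $\cL^*x=g$, the function $\cL^*\psi=g-\varepsilon\cL^*W$ is positive everywhere if $\varepsilon$ is small. The set $\{\psi\geq0\}$ is compact in $(0,+\infty)$ and $\psi(1)>0$. So there is $\delta>0$ with $\cL^*\psi\geq\delta\psi$ on this set. If $q\notin\cZ$, then $\phi_q>0$ and $\psi/\phi_q$ attains a positive maximum. Lemma~\ref{lem:max} gives $\delta\leq q$.

\smallskip
\emph{Step 2: $\cZ$ is bounded.} Let $q\in\cZ$ and let $x_q$ be the first zero of $w_q$. The ratio $\phi_q/W$ is positive on $(0,x_q)$ and tends to $0$ at both ends. At a maximum point, Lemma~\ref{lem:max} gives $0\leq q\leq\cL^*W/W$. This point therefore lies in $I$, and $q\leq\bar q:=\max_I\cL^*W/W$. It also follows that
\begin{equation}\label{eq:barrier}
\phi_q\leq C_mW\quad\text{on }(0,x_q),\qquad\text{where}\quad C_m=\max_{0\leq q'\leq\bar q}\ \max_{I}\frac{|\phi_{q'}|}{W}.
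\end{equation}

\emph{Step 3: conclusion.} We now know that $\delta\leq\lambda\leq\bar q$. Since $w_q>0$ for $q>\lambda$, we have $w_\lambda\geq0$, and \eqref{eq:volterra} shows that $w_\lambda$ is nonincreasing. Hence $\{\phi>0\}$ is an interval $(0,x_*)$. If $x<x_*$, then $x<x_q$ for all $q\in\cZ$ close enough to $\lambda$, and \eqref{eq:barrier} gives $\phi(x)\leq C_mW(x)$. Together with $\phi(0+)=e^{\lambda H(0+)}$ this proves (i), since $\lambda$ does not depend on $m$.

If $x_*=+\infty$, (ii) follows from $\beta\to+\infty$. If $x_*<+\infty$, it holds because $w_\lambda$ is constant on any interval where $B$ vanishes. In the latter case the equation also gives $\cJ\phi=0$ on $(x_*,+\infty)$. This is impossible for the uniform kernel, since $B>0$ at large sizes. For mitosis it forces $B=0$ on $[x_*,2x_*]$, which is a gap by (ii).
\end{proof}

\section{Harris's argument}
\label{sec:harris}

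Kernels act on functions by $f\mapsto Pf$ and on measures by $\mu\mapsto\mu P$. In the next lemma $\phi$ is allowed to vanish.

\begin{lem}\label{lem:harris}
Let $P$ be a nonnegative kernel, and let $V>0$ and $\phi\geq0$ be functions with $\phi/V$ bounded and $P\phi=\phi$. Suppose that there are $C_0>0$, $\alpha\in(0,1)$ and a measure $\nu\geq0$ with $\langle\nu,\phi\rangle=1$ such that
\[
PV\leq\tfrac12V+C_0\phi,\qquad\text{and}\qquad\delta_xP\geq\alpha\phi(x)\nu\quad\text{for all }x\in\cC:=\{V\leq8C_0\phi\}.
\]
Set $\|\mu\|_*=\|\mu\|_\phi+\frac{2\alpha}{3C_0}\|\mu\|_V$. If $\|\mu\|_V<+\infty$ and $\langle\mu,\phi\rangle=0$, then
\[
\|\mu P\|_*\leq\max\big\{1-\tfrac\alpha3,\tfrac78\big\}\,\|\mu\|_* .
\]
\end{lem}

\begin{proof}
The positive and negative parts of $\mu$ satisfy $\langle\mu_\pm,\phi\rangle=\frac12\|\mu\|_\phi$. Since $\phi<V/(8C_0)$ outside $\cC$,
\[
\langle\mu_\pm,\phi\one_\cC\rangle\geq r:=\frac12\|\mu\|_\phi-\frac1{8C_0}\|\mu\|_V .
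\]
So both measures $\mu_\pm P-\alpha r\nu$ are nonnegative. Their difference is $\mu P$, whence
\[
\|\mu P\|_\phi\leq\|\mu\|_\phi-2\alpha r=(1-\alpha)\|\mu\|_\phi+\frac{\alpha}{4C_0}\|\mu\|_V .
\]
Add to this $\frac{2\alpha}{3C_0}$ times the inequality $\|\mu P\|_V\leq C_0\|\mu\|_\phi+\frac12\|\mu\|_V$.
\end{proof}

\section{Foster-Lyapunov condition}
\label{sec:lyapunov}

From now on Hypotheses \ref{hyp:p}--\ref{hyp:mitosis} hold, $V$ is admissible, and $(\lambda,\phi,x_*)$ is given by Theorem~\ref{thm:dual}. When $g(x)=x$ we simply take $\lambda=1$ and $\phi(x)=x$, which have all the properties listed in that theorem. In all cases $\phi/V$ is bounded.

Fix $\theta>1$ with $\theta p_K<1$. There are $a\in[0,\lambda)$, $b>0$ and $R>1$ such that
\begin{equation}\label{eq:drift}
gV'-BV+\theta\cJ V\leq aV+b\one_I,
\end{equation}
where $I=(0,R]$ in case (a) and $I=[1/R,R]$ in cases (b) and (c). Indeed, the left side is \eqref{eq:power}, which is continuous and negative for large $x$. Near zero it is bounded in case (a), because $gx^{K-1}$ is bounded, and it is negative in case (b). In case (c) its ratio to $V$ tends to $k<1=\lambda$. In particular, the left side of \eqref{eq:drift} is at most $cV$ for some $c\geq\lambda$.

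\subsection{The semigroup}

The flow of $g$ is $X_t(x)=H^{-1}(H(x)+t)$. It is defined for all $t\geq0$ because $g=O(x)$ at infinity. For functions $f(x)$ and $u(t,x)$ put
\[
U_tf(x)=e^{\Lambda(x)-\Lambda(X_t(x))}f(X_t(x)),\qquad (\Gamma u)(t)=\int_0^tU_s\cJ u(t-s)\dd s,
\]
and define nonnegative kernels $M_t$ by the series $Mf=\sum_{j\geq0}\Gamma^j(Uf)$. The $j$-th term is the integral of $U_{s_0}\cJ U_{s_1}\cdots\cJ U_{s_j}f$ over $s_0+\dots+s_j=t$. Therefore $Mf=Uf+\Gamma(Mf)$, and $n_t:=n_0M_t$ is the smallest nonnegative solution of
\begin{equation}\label{eq:duhamel}
n_t=n_0U_t+\int_0^t(n_s\cJ)U_{t-s}\dd s ,
\end{equation}
which is Duhamel's formula for \eqref{eq:gf}.

\begin{lem}\label{lem:semigroup}
The kernels $M_t$ form a semigroup, and $M_tV$ is a continuous function. Let $f\in C^1(0,+\infty)$ satisfy $\cL^*f\leq qf$. If $f\geq0$, or if $f/V$ is bounded and $q\leq c$, then $M_tf\leq e^{qt}f$. In particular
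\[
M_tV\leq e^{ct}V\qquad\text{and}\qquad M_t\phi=e^{\lambda t}\phi .
\]
\end{lem}

\begin{proof}
Differentiating $e^{q(t-s)}U_sf$ in $s$ gives, for every $C^1$ function $f$,
\begin{equation}\label{eq:identity}
e^{qt}f=U_tf+\int_0^te^{q(t-s)}U_s\big(qf+Bf-gf'\big)\dd s .
\end{equation}
With $f=V$ and $q=c$ this yields $U_tV+\theta\,\Gamma(e^{c\,\cdot}V)(t)\leq e^{ct}V$. Hence $\Gamma$ has norm at most $1/\theta<1$ for the norm $\sup_{t,x}|u(t,x)|/(e^{ct}V(x))$. When $f/V$ is bounded, the series $Mf$ thus converges in this norm, and it is the only solution of $u=Uf+\Gamma u$ with finite norm. Both $t\mapsto M_{t+r}f$ and $t\mapsto M_tM_rf$ solve this equation with $M_rf$ in place of $f$, which gives the semigroup property. The terms of the series $MV$ are continuous in $(t,x)$, and so is their sum.

If $\cL^*f\leq qf$, then \eqref{eq:identity} shows that $v(t)=e^{qt}f$ satisfies $v\geq Uf+\Gamma v$. Iterating, we get $v\geq\sum_{i<j}\Gamma^i(Uf)+\Gamma^jv$. The last term is nonnegative under the first assumption on $f$, and it tends to zero under the second. Finally, apply this to $V$ and to $\pm\phi$.
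\end{proof}

\begin{rem}\label{rem:weak}
Let $Q=\int_0^\infty e^{-cs}U_s\dd s$. The proof gives $Q\cJ V\leq V/\theta$, so
\[
\int_0^\infty e^{-cs}M_s\cJ V\dd s=\sum_{j\geq1}(Q\cJ)^jV\leq \frac{V}{\theta-1}.
\]
Hence $\int_0^t\|n_s\cJ\|_V\dd s<+\infty$. Any solution of \eqref{eq:duhamel} with this property equals $n_0M_t$, since $j$ iterations of \eqref{eq:duhamel} leave a remainder of norm $O(\theta^{-j})$. For finite $n_0$ we may take $k\leq0$ in this bound. Then \eqref{eq:duhamel}, \eqref{eq:identity} with $q=0$ and Fubini's theorem give the weak formulation $\langle n_t,f\rangle=\langle n_0,f\rangle+\int_0^t\langle n_s,\cL^*f\rangle\dd s$ for $f\in C^1_c([0,+\infty))$.
\end{rem}

\subsection{The drift estimate}

\begin{lem}\label{lem:lyap}
Assume that $x_*=+\infty$ or that \eqref{eq:NR} holds. Then there are $C_0,\sigma_0>0$ such that
\begin{equation}\label{eq:lyap}
e^{-\lambda t}M_tV\leq C_0\big(e^{-\sigma_0t}V+\phi\big)\qquad\text{for all }t\geq0 .
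\end{equation}
\end{lem}

\begin{proof}
If $x_*=+\infty$, then $\inf_I\phi>0$, so \eqref{eq:drift} gives $\cL^*V\leq aV+(\lambda-a)C\phi$ for some $C>0$. This says that $f=V-C\phi$ satisfies $\cL^*f\leq af$. By Lemma~\ref{lem:semigroup}, $M_tV\leq e^{at}V+Ce^{\lambda t}\phi$.

If $x_*<+\infty$, the kernel is equal mitosis and we are in case (a). By \eqref{eq:NR} with $n_0=\delta_x$, there is $t_1>0$ with $e^{-\lambda t_1}M_{t_1}V\leq V/3$ on $[x_*,+\infty)$. By continuity, the bound $V/2$ holds on $[x_1,+\infty)$ for some $x_1<x_*$. On $(0,x_1]$ the ratio $V/\phi$ is bounded. So $e^{-\lambda t_1}M_{t_1}V\leq V/2+C\phi$ everywhere. Iterating gives $e^{-\lambda jt_1}M_{jt_1}V\leq2^{-j}V+2C\phi$, and the bound $M_sV\leq e^{cs}V$ covers the intermediate times.
\end{proof}

\section{Minorisation condition}
\label{sec:minor}

An individual of size $y$ may grow to a size $x$, split to the size $zx<y$, and grow back to $y$. This loop lasts $H(x)-H(zx)$. Its duration is not deterministic, so repeated loops can absorb any bounded difference between the arrival times at $y$.

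\begin{lem}\label{lem:minor}
Let $y>0$ with $B(y)>0$, and let $\ell>0$. For every large enough $T$ there is $c_T>0$ such that
\[
\delta_xM_T\geq c_T\int_0^1\delta_yM_r\dd r\qquad\text{whenever }\ 0\leq H(y)-H(x)\leq\ell .
\]
\end{lem}

\begin{proof}
Take $0\leq f\leq V$. Set $u(t,x)=M_tf(x)$ for $t\geq0$ and $u(t,x)=0$ for $t<0$. The constants below are positive and do not depend on $f$. Since $M_t\geq U_sM_{t-s}$ for $0\leq s\leq t$,
\begin{equation}\label{eq:flow}
u(t,x)\geq e^{-\Lambda(y)}\,u\big(t-H(y)+H(x),y\big)\qquad\text{for }x\leq y,\ t\in\R .
\end{equation}
Next we evaluate $u\geq\Gamma u$ at $y$, and change variables to $x=X_s(y)$:
\[
u(t,y)\geq\int_y^{+\infty}\frac{B(x)}{g(x)}e^{-\Lambda(x)}\int u\big(t-H(x)+H(y),zx\big)\,p(\mathrm{d}z)\dd x .
\]
Choose $y'\in(y,2y)$ with $B>0$ on $[y,y']$, and keep only $x\leq y'$ and $z\in[\frac14,\frac12]$. Then $zx<y$, and \eqref{eq:flow} gives
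\[
u(t,y)\geq c_1\int_y^{y'}\!\int_{[1/4,1/2]}u\big(t-\tau(x,z),y\big)\,p(\mathrm{d}z)\dd x,\qquad\tau(x,z):=H(x)-H(zx)>0 .
\]
For mitosis, $\partial_x\tau(x,\frac12)=\frac1{g(x)}-\frac1{2g(x/2)}\neq0$, so $x\mapsto\tau(x,\frac12)$ is a $C^1$ diffeomorphism onto an interval. For the uniform kernel, $\partial_z\tau=-x/g(zx)\neq0$, so $(x,z)\mapsto(x,\tau)$ is a $C^1$ diffeomorphism onto a set that contains a rectangle. In both cases a change of variables provides $0<s_1<s_2$ such that
\[
u(t,y)\geq c_2\int_{s_1}^{s_2}u(t-s,y)\dd s\qquad\text{for all }t\in\R .
\]
Iterating, $u(t,y)\geq c_2^j\int\chi_j(t-r)u(r,y)\dd r$, where $\chi_j$ is the $j$-fold convolution of $\one_{(s_1,s_2)}$. This function is continuous and positive on $(js_1,js_2)$. For large $T$ and $j=\lfloor T/s_2\rfloor+1$, that interval contains $[T-\ell-1,T]$. By \eqref{eq:flow},
\[
u(T,x)\geq e^{-\Lambda(y)}c_2^j\Big(\min_{[T-\ell-1,T]}\chi_j\Big)\int_0^1u(r,y)\dd r .\qedhere
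\]
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Steps 1--3 we assume that $x_*=+\infty$ or that \eqref{eq:NR} holds, and we prove the spectral gap property. By Theorem~\ref{thm:dual}(iii) this covers part (i). Write $P_t=e^{-\lambda t}M_t$. By \eqref{eq:lyap}, these operators are uniformly bounded for $\|\cdot\|_V$.

\smallskip
\emph{Step 1: contraction.} Let $C_0$ be as in \eqref{eq:lyap} and let $\cC=\{V\leq8C_0\phi\}\subset(0,x_*)$. The ratio $V/\phi$ tends to infinity as $x\to x_*$. In cases (b) and (c), the only ones in which $H(0+)=-\infty$, it also tends to infinity as $x\to0$. So $H$ is bounded on $\cC$, and by Theorem~\ref{thm:dual}(ii) there is $y<x_*$ with $B(y)>0$ and $\cC\subset(0,y]$.

Choose $T$ so large that $C_0e^{-\sigma_0T}\leq\frac12$ and that Lemma~\ref{lem:minor} applies to all $x\in\cC$. The integral of $\phi$ against $\int_0^1\delta_yM_r\dd r$ is $\phi(y)\int_0^1e^{\lambda r}\dd r>0$, and $\phi$ is bounded on $\cC$. Hence Lemma~\ref{lem:harris} applies to $P_T$, with $\nu$ a multiple of this measure. Since $\|\cdot\|_*$ and $\|\cdot\|_V$ are equivalent and $\langle\mu P_t,\phi\rangle=\langle\mu,\phi\rangle$, iteration gives $C,\rho>0$ such that
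\begin{equation}\label{eq:decay}
\|\mu P_t\|_V\leq Ce^{-\rho t}\|\mu\|_V\qquad\text{for all }t\geq0,\text{ whenever }\langle\mu,\phi\rangle=0 .
\end{equation}

\emph{Step 2: convergence.} Let $\mu_0=\delta_y/\phi(y)$. Applying \eqref{eq:decay} to $\mu_0P_s-\mu_0$, $s\geq0$, shows that $\mu_0P_t$ is a Cauchy family as $t\to+\infty$. Its limit $N\geq0$ satisfies $\|N\|_V<+\infty$, $NP_t=N$ and $\langle N,\phi\rangle=1$. Now \eqref{eq:gap} is \eqref{eq:decay} for $\mu=n_0-\langle n_0,\phi\rangle N$.

The measure $N$ is finite. This is clear if $k\leq0$, since then $V\geq1$. In case (c) the limit $N$ does not depend on the weight, so we may use $k=0$. Multiplying $N$ and $\phi$ by reciprocal constants, we obtain $\int N=\int\phi N=1$.

\smallskip
\emph{Step 3: the equation for $N$.} Let $G=N\cJ$. Formula \eqref{eq:duhamel} for $n_t=e^{\lambda t}N$ reads $N=e^{-\lambda t}NU_t+\int_0^te^{-\lambda s}GU_s\dd s$. Since $U_t1\leq1$, letting $t\to+\infty$ gives
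\[
N=\int_0^\infty e^{-\lambda s}GU_s\dd s .
\]
For $s\leq1$ we have $U_s1\geq e^{-\Lambda(X_1(x))}$ on $(0,x]$, so $G$ is finite on bounded sets. Integrating along the flow shows that $N$ has a density, given by
\[
g(x)N(x)=\frac1{E_\lambda(x)}\int_{(0,x)}E_\lambda\dd G\ \leq\ G\big((0,x)\big).
\]
In particular $(gN)(0+)=0$. As $N$ is absolutely continuous, so is $G=N\cJ$. Therefore $gN$ is locally absolutely continuous and $(gN)'=-(\lambda+B)N+G$, which is $\cL N=\lambda N$.

\smallskip
\emph{Step 4: necessity of \eqref{eq:NR}.} Let $x_*<+\infty$, so that $V\geq1$. Suppose that the spectral gap property holds with some triple $(\tilde\lambda,\tilde N,\tilde\phi)$. Taking $n_0=\delta_x$ in \eqref{eq:gap} gives
\[
e^{-\tilde\lambda t}M_tf(x)\longrightarrow\tilde\phi(x)\langle\tilde N,f\rangle\qquad\text{whenever $f/V$ is bounded.}
\]
For $q>\lambda$, the function $f=\min\{\phi_q,1\}$ is positive, and $M_tf\leq e^{qt}\phi_q$ by Lemma~\ref{lem:semigroup}. The limit is positive for some $x$, so $\tilde\lambda\leq q$. Hence $\tilde\lambda\leq\lambda$. The choice $f=\phi$ then gives $\tilde\lambda=\lambda$ and $\phi=\langle\tilde N,\phi\rangle\tilde\phi$. Thus $\tilde\phi$ vanishes on $[x_*,+\infty)$, and for data carried by this set \eqref{eq:gap} reduces to \eqref{eq:NR}.
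\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Consider equal mitosis with $g\equiv1$ and, for $s\geq0$, the rates
\[
\hat B(x)=\tfrac13\min\{1,(x-6)_+\},\qquad B(x)=\hat B(x)+s\,\big((x-2)(3-x)\big)_+ .
\]
They satisfy our hypotheses, as well as the additional requirements of \cite[Hypothesis 1.4]{CGY}, which all hold for constant $g$. We mark with a hat the objects associated with $\hat B$. This rate has no gap, so $\hat\phi>0$ and Theorem~\ref{thm:main}(i) applies to it. From $\hat\cL^*1=\hat B\leq\frac13$ we get $e^{\hat\lambda t}=\langle\hat N,\hat M_t1\rangle\leq e^{t/3}$. Thus $\hat\lambda\leq\frac13$.

For the rate $B$, equation \eqref{eq:volterra} gives $w_q=1$ on $[0,2]$ and
\begin{equation}\label{eq:explicit}
w_q(x)=1-2\int_2^xB(y)\,e^{-\Lambda(y)-qy/2}\dd y\qquad\text{for }2\leq x\leq3 .
\end{equation}
The number $w_{\hat\lambda}(3)$ depends continuously on $s$ and equals $1$ for $s=0$. It is at most $1-2e^{-1/2}(1-e^{-s/6})$, which is negative for large $s$. We fix $s>0$ such that $w_{\hat\lambda}(3)=0$. By \eqref{eq:explicit}, $w_{\hat\lambda}>0$ on $[0,3)$, and $w_q>0$ on $[0,3]$ for every $q>\hat\lambda$.

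On $[3,+\infty)$ we have $B=\hat B$, and both rates vanish on $[3,6]$. So on this half-line $w_q$ and $\hat w_q$ solve the same linear Volterra equation, which involves only sizes $x\geq3$. As $\hat w_q(3)=1$, it follows that $w_q=w_q(3)\hat w_q$ there. Hence $w_q$ has no zero for $q>\hat\lambda$, and we conclude that $\lambda=\hat\lambda$ and $x_*=3$.

For the same reason $\delta_3M_t=\delta_3\hat M_t$, so that $\langle\delta_3M_t,\hat\phi\rangle=e^{\lambda t}\hat\phi(3)$. Since $\hat\phi(3)>0$ and $\hat\phi/V$ is bounded, \eqref{eq:NR} fails. By Theorem~\ref{thm:main}(ii), no triple satisfies the spectral gap property.
\end{proof}

\end{document}
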